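\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sm}{\setminus}
\newcommand{\bd}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{theoremain}{Theorem}
\renewcommand{\thetheoremain}{\Alph{theoremain}}
\newtheorem{corollarymain}[theoremain]{Corollary}

\title{A characterization of the surfaces that carry minimal flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every surface of infinite genus, orientable or not, carries a real analytic flow all of whose orbits are dense. This proves a conjecture of Esp\'in Buend\'ia, Peralta-Salas and Soler L\'opez, and it completes the list of surfaces with a smooth minimal flow. As a consequence, every surface of infinite genus has a minimal analytic diffeomorphism.
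\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a \emph{surface}, that is, a connected, second countable two-dimensional manifold without boundary. A flow or a homeomorphism of $S$ is \emph{minimal} if the full orbit of every point is dense, or equivalently if the only closed invariant sets are $\emptyset$ and $S$. The problem of deciding which manifolds carry a minimal flow goes back at least to Gottschalk \cite{gottschalk}. Here we consider it in dimension two.

For compact surfaces the answer is classical. A flow without fixed points forces the Euler characteristic to vanish, and on the Klein bottle such a flow has a closed orbit \cite{kneser}, so only the torus remains. Noncompact surfaces are more flexible, since orbits may escape to infinity in one direction of time. There are also uncountably many of them, because the space of ends can be any compact totally disconnected metrizable space.

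The orientable case was solved by B\'eni\`ere \cite{beniere}: a noncompact orientable surface has a minimal flow exactly when it is not planar. The nonorientable case was taken up by Esp\'in Buend\'ia, Peralta-Salas and Soler L\'opez \cite{eps}. Using minimal interval exchanges with flips, they proved that a noncompact nonorientable surface of finite genus has a minimal flow exactly when its genus is at least $4$. They also constructed a smooth example of infinite genus, and they conjectured that \emph{every} nonorientable surface of infinite genus has a minimal flow.

The difficulty with flips is that they tend to create periodic orbits: by a theorem of Nogueira \cite{nogueira}, almost every interval exchange with flips has a periodic point. One therefore cannot expect to prescribe the topology and then obtain minimality from a generic choice of parameters. We do not use minimal interval exchanges at all. The flow is built on an increasing sequence of compact subsurfaces, none of which contains a complete orbit, and the handles lying outside each subsurface are used to reroute its orbits. The rerouting works whether or not it introduces flips. This proves the conjecture, in the analytic category:

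\begin{theoremain}\label{th:main}
Every surface of infinite genus carries a real analytic minimal flow.
\end{theoremain}

No assumption is made on orientability or on the space of ends. Together with the results just described, this answers the existence problem in dimension two.

\begin{theoremain}\label{th:class}
A surface carries a smooth minimal flow if and only if it is one of the following:
\begin{enumerate}
\item the torus;
\item a noncompact orientable surface of genus $g$, with $1\leq g\leq \infty$;
\item a noncompact nonorientable surface of genus $g$, with $4\leq g\leq\infty$.
\end{enumerate}
\end{theoremain}

The same question can be asked for homeomorphisms. Le Calvez and Yoccoz \cite{lcy} showed that a finitely punctured sphere has no minimal homeomorphism, and Franks \cite{franks} gave a short proof using the Conley index. (For Euclidean spaces of higher dimension, see the recent preprint \cite{ulam}.) Franks' argument adapts to an arbitrary set of ends. Combining it with Theorems \ref{th:main} and \ref{th:class} gives the following.

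\begin{corollarymain}\label{coro:homeo}
Every surface of infinite genus has a minimal real analytic diffeomorphism. Moreover, if $S$ is any noncompact surface other than a nonorientable one of genus $2$ or $3$, then $S$ has a minimal homeomorphism if and only if it does not embed in the projective plane.
\end{corollarymain}

We do not decide whether the nonorientable surfaces of genus $2$ and $3$ excluded here can have minimal homeomorphisms. They have no smooth minimal flows, but the index argument requires a positive Euler characteristic for the end compactification.

The plan of the paper is the following. Section \ref{sec:prelim} collects some elementary facts about surfaces and vector fields. Section \ref{sec:main} contains the main construction, which applies to surfaces without planar ends, and Section \ref{sec:planar} shows how to add planar ends. Homeomorphisms are treated in Section \ref{sec:homeo}. The statements above are deduced in Section \ref{sec:proofs}.

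\section{Notation and preliminaries}\label{sec:prelim}

Every surface has a real analytic structure, unique up to analytic diffeomorphism, and embeds as a closed analytic submanifold of some $\R^d$ \cite{grauert}. Given such an embedding and an analytic vector field $X$, the field $X/(1+\abs{X}^2)$ is analytic and complete, and it has the same orbits as $X$. Thus we need not worry about completeness. Unless stated otherwise, vector fields are $C^\infty$ and defined on the whole surface. A set is \emph{unbounded} if its closure is not compact.

\subsection{Subsurfaces and handles}\label{sec:subsurf}
By a \emph{subsurface} we mean a compact two-dimensional submanifold with piecewise smooth boundary. A \emph{handle} is a subsurface homeomorphic to a torus with one open disk removed. Three crosscaps are equivalent to a handle and a crosscap, so a connected open set of infinite genus contains arbitrarily many disjoint handles, even if it is nonorientable. A noncompact surface $S$ has \emph{no planar ends} if every unbounded component of the complement of a subsurface has infinite genus.

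Let $S$ be noncompact. A subsurface $N\subset S$ is \emph{canonical} if it is connected, its boundary is smooth, and each component of $S\sm N$ is unbounded and has a single boundary circle. Every compact set lies in the interior of a canonical subsurface. Indeed, start with a large connected subsurface and add to it the bounded components of its complement. As long as some complementary component has two boundary circles, add a thin strip joining them.

If $N$ is canonical and $T$ is a handle in a component $W$ of $S\sm N$, we may add to $N$ both $T$ and a thin strip joining $\bd T$ to $\bd W$. After smoothing corners, the result is canonical and has the same number of complementary components. We call this \emph{absorbing} $T$.

\subsection{Disjoint arcs}
Infinite genus is used only through the next lemma.

\begin{lemma}\label{lem:arcs}
Let $Q$ be a connected two-manifold with boundary whose interior contains $m$ disjoint handles, and let $p_1,q_1,\dots,p_m,q_m$ be distinct points of $\bd Q$. Then there are pairwise disjoint smooth arcs $a_i$ from $p_i$ to $q_i$, meeting $\bd Q$ only at their endpoints, such that $Q\sm\bigcup_i a_i$ is connected.
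\end{lemma}
\begin{proof}
Let $T_1,\dots,T_m$ be the handles, and let $c$ be a nonseparating simple closed curve in $T_1$. Removing $T_2,\dots,T_m$ from $Q$ and cutting along $c$ leaves a connected manifold. In it, join $p_1$ to a point of one of the two copies of $c$. This arc connects different boundary components, so it does not separate. Hence $q_1$ can be joined by a disjoint arc to the corresponding point of the other copy of $c$.

Together these give an arc $a_1$ from $p_1$ to $q_1$ which avoids $T_2,\dots,T_m$ and crosses $c$ exactly once. The curve $c$ connects the two sides of $a_1$, so removing a thin neighborhood of $a_1$ leaves $Q$ connected. The lemma follows by induction.
\end{proof}

\subsection{Transient sets}
We say that a compact set $L$ is \emph{transient} for a vector field $X$ if it contains no complete orbit; in particular, $X$ has no zeros in $L$. The limit set of a semi-orbit contained in $L$ would contain a complete orbit, so every point of a transient set leaves it in both directions of time. By compactness, transience persists if $L$ is replaced by a small compact neighborhood and $X$ by a nearby vector field.

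The proof of the next lemma uses the classical device of pushing critical points towards infinity (compare \cite{phillips}).

\begin{lemma}\label{lem:extend}
Let $L\subset N$ be compact subsets of $S$. Suppose that $L$ is transient for $X$ and that every component of $S\sm L$ is unbounded. Then $N$ is transient for some vector field $Y$ which agrees with $X$ near $L$.
\end{lemma}
\begin{proof}
Each $x\in L$ lies on an embedded orbit arc whose endpoints are outside $L$. Take a thin flow box around this arc, with coordinates $(t,y)\in[0,1]\times[-1,1]$ in which $X$ is a positive multiple of $\bd_t$ and the arc is $\{y=0\}$. We may assume that $L$ meets the box only where $\delta\leq t\leq 1-\delta$, for some $\delta>0$. Let $h_x=\eta(t)\chi(y)$ be a smooth function supported in the interior of the box, with $\eta'>0$ on $[\delta,1-\delta]$, $\chi\geq 0$ and $\chi(0)>0$. Then $Xh_x\geq 0$ on $L$ and $Xh_x(x)>0$. A finite sum of such functions gives a function $h$ with $Xh>0$ on $L$.

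After a small perturbation $h$ is a Morse function on $S$. Its critical set is then closed, discrete and disjoint from $L$. Only finitely many critical points lie in $N$, and each of them belongs to a component of $S\sm L$ which is not contained in $N$. So there is a diffeomorphism $\psi$, compactly supported in $S\sm L$, which moves these points out of $N$ and fixes the other critical points. The function $h'=h\circ\psi^{-1}$ agrees with $h$ near $L$ and has no critical points in $N$.

Choose a Riemannian metric and a smooth function $\beta\colon S\to[0,1]$ which equals $1$ near $L$ and is supported in $\{Xh'>0\}$. The field $Y=\beta X+(1-\beta)\nabla h'$ satisfies $Yh'>0$ on $N$, so $N$ is transient for $Y$.
\end{proof}

\subsection{Crossings}
Let $L$ be a transient subsurface. A \emph{segment} of $L$ is a maximal piece of orbit contained in $L$; it is a compact arc or a point. A \emph{crossing} is a nondegenerate segment which meets $\bd L$ only at its two endpoints, and does so transversally and away from corners. If $U$ and $U'$ are components of $S\sm L$, a crossing \emph{from $U$ to $U'$} is one that starts on $\bd U$ and ends on $\bd U'$.

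All segments sufficiently close to a crossing from $U$ to $U'$ are again crossings from $U$ to $U'$. A crossing also persists under $C^1$-small perturbations of the vector field or of $\bd L$.

\begin{lemma}\label{lem:sard}
The union of the crossings of a transient subsurface $L$ is dense in $L$.
\end{lemma}
\begin{proof}
Let $\phi_t$ be the local flow and $b$ a smooth piece of $\bd L$. The map $(x,t)\mapsto\phi_t(x)$, with $x\in b$, is critical exactly when the field is tangent to $b$ at $x$. By Sard's theorem, the union of the orbits through tangency points and corners has measure zero. Every other point of $L$ lies on a crossing.
\end{proof}

\subsection{Dense semi-orbits}
We will need the following standard fact.

\begin{lemma}\label{lem:semi}
For a minimal flow or homeomorphism of a surface $S$, the points whose forward and backward orbits are both dense form a dense $G_\delta$ set.
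\end{lemma}
\begin{proof}
Write $\phi_t$ for the dynamics, with $t\in\R$ or $t\in\Z$. Compact pieces of orbits are nowhere dense, so $S=\alpha(x)\cup\omega(x)$ for each $x$. Hence every point is recurrent in at least one direction of time.

Given nonempty open sets $O$ and $V$, choose $t_0$ such that $O'=O\cap\phi_{-t_0}(V)$ is nonempty. The set of $t$ with $\phi_t(O')\cap O'\neq\emptyset$ is symmetric and unbounded, and for such $t$ the set $\phi_{t+t_0}(O)$ meets $V$. Thus the points that visit $V$ in the future form a dense open set, and so do those that visit $V$ in the past. Let $V$ run through a countable basis and apply Baire's theorem.
\end{proof}

\section{Proof of Theorem \ref{th:main}: surfaces without planar ends}\label{sec:main}

In this section we prove the main case of Theorem \ref{th:main}.

\begin{proposition}\label{pro:main}
A noncompact surface with no planar ends carries an analytic minimal flow.
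\end{proposition}

Fix such a surface $S$. A pair $(L,X)$, formed by a nonempty subsurface and a vector field, is called \emph{admissible} if
\begin{itemize}
\item[(A1)] every component of $S\sm L$ is unbounded;
\item[(A2)] $L$ is transient for $X$;
\item[(A3)] for any components $U,U'$ of $S\sm L$, distinct or not, there is a crossing from $U$ to $U'$.
\end{itemize}
Admissibility persists under perturbations of $X$ which are $C^1$-small near $L$. We say that $(L',X')$ \emph{extends} $(L,X)$ if $L\subset L'$ and $X'=X$ near $L$. The inductive step of the construction is the following.

\begin{proposition}\label{pro:step}
Let $(L,X)$ be admissible, let $K\subset S$ be compact, and let $V\subset S$ be open and nonempty. Then there is an admissible extension $(L',X')$ such that each point of $K$ lies on a compact orbit arc of $X'$ which is contained in $\inter L'$ and meets $V$.
\end{proposition}

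We prove it in two stages. First we lead finitely many orbits through $V$. Then we use the orbits next to these to lead all the others through $V$.

\subsection{Leading finitely many orbits through $V$}

\begin{lemma}\label{lem:thread}
Let $(L,X)$ be admissible, let $K$ be compact, and let $V$ be an open set meeting $\inter L$. Then there is an admissible extension $(N,Y)$ such that $N$ is canonical, $L\cup K\subset\inter N$, and the crossings in \textup{(A3)} can be chosen to meet $V\cap\inter L$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:sard}, some crossing of $L$ meets $V\cap \inter L$. Say that it goes from $U^-$ to $U^+$.

Choose a canonical $N$ with $L\cup K\subset\inter N$, and let $W_1,\dots,W_s$ be the components of $S\sm N$. For a component $U$ of $S\sm L$, put $Q_U=\ol U\cap N$. This set is connected, because it is obtained from $\ol U$ by removing some of the $W_i$, each of which has connected boundary. By (A1), $U$ contains at least one $W_i$, and $W_i$ has infinite genus. Absorbing handles does not change $s$, so we may assume that the interior of every $Q_U$ contains $4s^2$ disjoint handles.

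Consider an ordered pair $(i,j)$, and let $U\supset W_i$ and $U'\supset W_j$ be the corresponding components of $S\sm L$. Choose three crossings of $L$:
\[
\gamma_1 \text{ from $U$ to $U^-$},\qquad \gamma_2 \text{ from $U^-$ to $U^+$},\qquad \gamma_3\text{ from $U^+$ to $U'$},
\]
with $\gamma_2$ meeting $V\cap\inter L$. Crossings come in open families, so the $3s^2$ crossings chosen for all pairs $(i,j)$ can be taken pairwise disjoint. We join $\gamma_1,\gamma_2,\gamma_3$ into a single oriented arc $\Gamma_{ij}$ by adding four arcs:
\begin{itemize}
\item one in $Q_U$, from a point of $\bd W_i$ to the start of $\gamma_1$;
\item one in $Q_{U^-}$, from the end of $\gamma_1$ to the start of $\gamma_2$;
\item one in $Q_{U^+}$, from the end of $\gamma_2$ to the start of $\gamma_3$;
\item one in $Q_{U'}$, from the end of $\gamma_3$ to a point of $\bd W_j$.
\end{itemize}
By Lemma \ref{lem:arcs}, the $4s^2$ added arcs can be chosen pairwise disjoint and so that together they disconnect no $Q_U$. We may also assume that they follow orbits of $X$ near $\bd L$ and are transverse to $\bd N$.

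Modify $X$ away from $L$ so that it is nonzero and positively tangent along every $\Gamma_{ij}$, and let $L_1=L\cup\bigcup_{i,j}\Gamma_{ij}$. An orbit meeting some $\Gamma_{ij}$ leaves $N$, and any other orbit contained in $L_1$ would be contained in $L$. Hence $L_1$ is transient. Each component of $S\sm L_1$ contains some $W_i$, so it is unbounded. Lemma \ref{lem:extend}, applied to $L_1\subset N$, now gives a field $Y$ for which $N$ is transient and each $\Gamma_{ij}$ is a crossing from $W_i$ to $W_j$.
\end{proof}

Taking $V=S$ in the lemma, we see that an admissible pair can always be extended so as to contain a given compact set in its interior.

\subsection{Tangencies}
We begin the proof of Proposition \ref{pro:step}. By the last observation, we may assume that $V$ meets $\inter L$. Let $(N,Y)$ be given by Lemma \ref{lem:thread}. Its conclusions persist under $C^1$-small perturbations of $\bd N$.

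\begin{claim}
We may assume that $Y$ is tangent to $\bd N$ at finitely many points, that these tangencies are quadratic, and that no segment of $N$ contains two of them.
\end{claim}
\begin{proof}
Since $Y$ has no zeros near $\bd N$, the first two properties hold after a generic perturbation of $\bd N$. Fix a transient compact neighborhood $N^+$ of $N$. In a small flow box around a tangency, with $Y=\bd_t$, the boundary is a graph $y=c(t)$ with one nondegenerate critical point. Adding to $c$ a small bump function, constant near that point, moves the tangency to any nearby level $y$ and creates no other tangency.

A maximal piece of orbit in $N^+$ is a compact arc or a point, so it meets only finitely many levels of the box. We can therefore move the tangencies one at a time so that no two lie on the same maximal piece of orbit in $N^+$.
\end{proof}

Let $\bd^-$ and $\bd^+$ be the open subsets of $\bd N$ where $Y$ points strictly into and strictly out of $N$, respectively. Each tangency point $q$ has $\bd^-$ on one side and $\bd^+$ on the other. We call $q$ \emph{outer} if the segment through $q$ is $\{q\}$. Otherwise $q$ is \emph{inner}, and the orbit of $q$ lies in $\inter N$ just before and just after $q$. Thus every nondegenerate segment starts in $\bd^-$ and ends in $\bd^+$.

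We now choose several arcs in $\bd N$.

\smallskip
(i) For each ordered pair $(W,W')$ of components of $S\sm N$, choose a closed arc $A_{W,W'}\subset\bd^-$ all of whose points start crossings from $W$ to $W'$ that meet $V$. These arcs are pairwise disjoint. Let $A$ be their union. For $B\subset A$, denote by $B^*\subset\bd^+$ the set of endpoints of the crossings that start in $B$.

\smallskip
(ii) Mark an interior point $a_{W,W'}$ of each $A_{W,W'}$. In the interior of $A_{W,W}$, choose two disjoint closed arcs $C_W$ and $D_W$ which avoid $a_{W,W}$. Note that $C_W$, $D_W$, $C_W^*$ and $D_W^*$ all lie on the circle $\bd W$.

\smallskip
(iii) For each inner tangency $q$, the segment through $q$ ends at a point of $\bd^+\sm A^*$, and different tangencies give different points. Choose closed arcs $J_q\subset\bd^+\sm A^*$, pairwise disjoint, containing these points in their interiors.

\smallskip
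(iv) For each tangency $q$, choose a short open arc $B_q\subset\bd^-$ having $q$ as an endpoint. If $q$ is outer, the segments starting in $B_q$ stay close to $q$, so we may assume that they avoid $K$. If $q$ is inner, they follow the part of the segment of $q$ that comes after $q$. That part has no further tangency, so we may assume that they end in $J_q$. We also take the closures of the $B_q$ disjoint from each other and from $A$.

\smallskip
Finally, let
\[
Z=\bd^-\sm\Big(\inter A\cup\bigcup_q B_q\Big),
\]
where the interior is taken in $\bd N$. Every circle of $\bd N$ contains an arc of $A$, so $Z$ is a finite union of disjoint closed arcs.

\subsection{Attaching bands}
For each component $W$ of $S\sm N$, we attach to $N$ the following bands inside $\ol W$:
\begin{itemize}
\item for each arc $J_q\subset\bd W$, a \emph{forward band} from $J_q$ to a closed subarc of $C_W$;
\item for each component $I$ of $Z\cap\bd W$, a \emph{backward band} from a closed subarc of $D_W^*$ to $I$.
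\end{itemize}
The subarcs are chosen pairwise disjoint. Then all the arcs at which bands start or end are pairwise disjoint, and each band starts in $\bd^+$ and ends in $\bd^-$.

Here a band is a smoothly embedded rectangle in $\ol W$ which meets $\bd W$ exactly in its two vertical sides, these being the prescribed arcs. To construct the bands, join the midpoints of the paired arcs using Lemma \ref{lem:arcs}, which applies because $W$ has infinite genus. Then thicken the resulting arcs, and widen them in a collar of $\bd W$. The bands are pairwise disjoint, and their complement in $W$ is connected. Since $Y$ is transverse to the prescribed arcs, we may arrange that near its vertical sides the horizontal lines of each band are pieces of orbits of $Y$.

Let $L'$ be the union of $N$ and all the bands. Let $X'$ be a vector field which agrees with $Y$ near $N$ and which, on each band, is nonzero and runs along the horizontal lines from start to end. Each band induces a diffeomorphism between its vertical sides. Nothing below depends on this diffeomorphism, and in particular it may preserve or reverse orientation.

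An orbit that leaves $N$ at a point where a band starts runs through that band and returns to $N$. An orbit that leaves $N$ at any other point leaves $L'$. The analogous statements hold in negative time.

\begin{claim}\label{claim:transient}
$L'$ is transient for $X'$.
\end{claim}
\begin{proof}
Since $N$ is transient, a complete orbit in $L'$ would have to run through some band. After running through a forward band, an orbit enters $N$ through some $C_W$ and exits through $C_W^*$. No band starts there, so the orbit leaves $L'$. Before running through a backward band, an orbit has crossed $N$ from some $D_W$ to $D_W^*$. No band ends in $D_W$, so the orbit leaves $L'$ in negative time.
\end{proof}

\begin{claim}\label{claim:adm}
The pair $(L',X')$ is admissible.
\end{claim}
\begin{proof}
The components of $S\sm L'$ are the sets $W\sm L'$, which are unbounded. This gives (A1), and (A2) is Claim \ref{claim:transient}. The crossing of $N$ that starts at $a_{W,W'}$ is disjoint from all the bands. So it is a crossing of $L'$ from $W\sm L'$ to $W'\sm L'$, which gives (A3).
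\end{proof}

\begin{claim}\label{claim:hit}
Every segment of $L'$ that meets $K$ also meets $V$.
\end{claim}
\begin{proof}
Let $x\in K\subset\inter N$. The segment of $N$ through $x$ is nondegenerate, so it starts at a point $y\in\bd^-$. There are three cases.

If $y\in A$, this segment itself meets $V$. If $y\in Z$, the orbit reached $y$ through a backward band. Just before that it made a crossing starting in some $D_W\subset A$, and this crossing meets $V$. Finally, suppose $y\in B_q$. Since the segment meets $K$, the tangency $q$ is inner, and so the segment ends in $J_q$. The orbit then runs through a forward band and makes a crossing starting in some $C_W\subset A$, which meets $V$.
\end{proof}

By Claim \ref{claim:adm} and Lemma \ref{lem:thread}, the pair $(L',X')$ has an admissible extension whose interior contains $L'$. By Claim \ref{claim:hit}, this extension has the properties required in Proposition \ref{pro:step}. \qed

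\subsection{The analytic limit}
Iterating Proposition \ref{pro:step} already produces a smooth minimal flow. To obtain an analytic one, we approximate at each step by convolution with a Gaussian, following Whitney \cite{whitney}.

\begin{proof}[Proof of Proposition \ref{pro:main}]
Regard $S$ as a closed analytic submanifold of $\R^d$. Let $\mathcal E$ be the space of entire maps $F\colon\C^d\to\C^d$ with $F(\R^d)\subset\R^d$. For $F\in\mathcal E$ and $x\in S$, let $X_F(x)$ be the orthogonal projection of $F(x)$ onto $T_xS$. Then $X_F$ is an analytic vector field.

Put $K_n=\{x\in S:\abs{x}\leq 3n\}$. Let $(V_n)_{n\geq1}$ be a sequence of nonempty open sets in which every member of a countable basis of $S$ appears infinitely often. Choose a constant $F_0\in\mathcal E$ such that $X_{F_0}$ is nonzero at some point, and let $L_0$ be a small closed disk around that point. Then $L_0$ is transient and its complement is connected and unbounded, so $(L_0,X_{F_0})$ is admissible by Lemma \ref{lem:sard}.

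We construct $F_n\in\mathcal E$, subsurfaces $L_n$ and numbers $\epsilon_n>0$ such that, for all $n\geq1$:
\begin{enumerate}
\item $(L_n,X_{F_n})$ is admissible and $K_n\cup L_{n-1}\subset L_n$;
\item if a vector field $Y$ satisfies $\abs{Y-X_{F_n}}\leq 2\epsilon_n$ on $L_n$, then the $Y$-orbit of every point of $K_n$ meets $V_n$;
\item $\epsilon_{n+1}\leq\epsilon_n/2$, and $\abs{F_{n+1}-F_n}\leq\epsilon_n$ on $L_n\cup\{z\in\C^d:\abs{z}\leq n\}$.
\end{enumerate}

Suppose that stage $n\geq 0$ is complete. Apply Proposition \ref{pro:step} to $(L_n,X_{F_n})$, $K_{n+1}$ and $V_{n+1}$, and call the resulting pair $(L_{n+1},X')$. The orbit arcs it provides lie in $\inter L_{n+1}$. By compactness of $K_{n+1}$ and continuous dependence, there is $\epsilon_{n+1}>0$ with the following property: if $\abs{Y-X'}\leq 3\epsilon_{n+1}$ on $L_{n+1}$, then every $Y$-orbit through $K_{n+1}$ meets $V_{n+1}$. When $n\geq 1$ we also require $\epsilon_{n+1}\leq\epsilon_n/2$.

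Choose a smooth compactly supported map $G\colon\R^d\to\R^d$ which equals $X'-X_{F_n}$ on a neighborhood of $L_{n+1}$ in $S$. Then $G$ vanishes on $L_n$. When $n\geq1$, the difference $X'-X_{F_n}$ vanishes near $K_n$, so we may take $G=0$ on the real ball $\{\abs{y}\leq 3n\}$. For $\lambda>0$ define $G_\lambda\in\mathcal E$ by
\[
G_\lambda(z)=\Big(\frac{\lambda}{\pi}\Big)^{d/2}\int_{\R^d}\exp\Big(-\lambda\sum_{j=1}^d(z_j-y_j)^2\Big)G(y)\,dy .
\]
As $\lambda\to\infty$, we have $G_\lambda\to G$ in $C^1(\R^d)$. Hence $X_{F_n+G_\lambda}\to X'$ in the $C^1$ topology near $L_{n+1}$, and $G_\lambda\to0$ uniformly on $L_n$. Moreover, if $n\geq1$, $\abs{z}\leq n$ and $\abs{y}\geq 3n$, then
\[
\operatorname{Re}\sum_j(z_j-y_j)^2=\abs{\operatorname{Re}z-y}^2-\abs{\operatorname{Im}z}^2\geq 3n^2 .
\]
So $G_\lambda\to0$ uniformly on the complex ball of radius $n$. It follows that $F_{n+1}=F_n+G_\lambda$ has all the required properties when $\lambda$ is large.

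By (3), the maps $F_n$ converge locally uniformly to some $F\in\mathcal E$, and $\abs{X_F-X_{F_n}}\leq2\epsilon_n$ on $L_n$ for each $n\geq 1$. By (2), every orbit of $X_F$ meets every member of the basis. Rescaling $X_F$ to make it complete, we obtain an analytic minimal flow.
\end{proof}

\section{Adding planar ends}\label{sec:planar}

Planar ends are created by deleting a closed set which meets each orbit at most once. This idea is already used in \cite{beniere} and \cite{eps}. We find a suitable set with the following theorem.

\begin{theorem}[Mycielski \cite{mycielski}]\label{th:myc}
Let $R$ be a Polish space without isolated points, and let $\mathcal R\subset R\times R$ be meager. Then there is a dense set $M\subset R$, which is a countable union of Cantor sets, such that $(x,y)\notin\mathcal R$ whenever $x$ and $y$ are distinct points of $M$.
\end{theorem}

\begin{proposition}\label{pro:delete}
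Let $S'$ be a surface with an analytic minimal flow. Let $(D_j)$ be a locally finite family of pairwise disjoint closed disks in $S'$, and let $E_j\subset\inter D_j$ be compact and totally disconnected. Then $S'\sm\bigcup_jE_j$ carries an analytic minimal flow.
\end{proposition}
\begin{proof}
Let $\phi_t$ be the flow, and let $R$ be the dense $G_\delta$ set of Lemma \ref{lem:semi}. The set $\{(x,\phi_t(x)):x\in S',\,t\in\R\}$ is a smooth image of a three-manifold in the four-manifold $S'\times S'$. It is $\sigma$-compact and has measure zero, so it is meager, and so is its trace on $R\times R$. Theorem \ref{th:myc} gives a set $M\subset R$ which meets each orbit at most once and contains a Cantor set inside every nonempty open subset of $S'$.

Each $E_j$ embeds in the Cantor set, so it is homeomorphic to a compact set $E_j'\subset M\cap\inter D_j$. A homeomorphism between compact totally disconnected subsets of an open disk extends to a homeomorphism of the closed disk fixing the boundary (see \cite[Chapter 13]{moise}). Hence $S'\sm\bigcup_jE_j$ is homeomorphic, and therefore analytically diffeomorphic, to the open set $S''=S'\sm\bigcup_jE_j'$.

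Restrict the generator of $\phi_t$ to $S''$. Each orbit of the restriction is either a full orbit of $\phi_t$, or the strictly positive or strictly negative semi-orbit of a point of $M\subset R$. In all cases it is dense. It remains only to rescale the field to make it complete.
\end{proof}

\begin{lemma}\label{lem:fill}
Every surface $S$ of infinite genus has the form $S'\sm\bigcup_jE_j$, where $S'$ is a noncompact surface with no planar ends and the sets $E_j$ are as in Proposition \ref{pro:delete}.
\end{lemma}
\begin{proof}
Exhaust $S$ by canonical subsurfaces with $N_k\subset\inter N_{k+1}$. For each $k$, select the planar components of $S\sm N_k$ which are not contained in a component selected earlier. The closures of the selected sets $P_j$ are pairwise disjoint and form a locally finite family. Each $\ol P_j$ is planar and has one boundary circle. By the classification of noncompact surfaces \cite{richards}, it is homeomorphic to $D_j\sm E_j$, where $D_j$ is a closed disk and $E_j\subset\inter D_j$ is compact and totally disconnected.

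Let $S'$ be obtained by replacing each $\ol P_j$ with $D_j$. It has infinite genus, so it is noncompact. It is exhausted by the subsurfaces $N_k'$ formed by $N_k$ and the disks added at the first $k$ steps, and no component of $S'\sm N_k'$ is planar. An unbounded component of the complement of a subsurface contains a component of $S'\sm N_k'$ for every large $k$. It therefore contains a handle or a M\"obius band outside any given compact set, so it has infinite genus.
\end{proof}

\section{Minimal homeomorphisms}\label{sec:homeo}

The first result of this section is well known for compact spaces. We give a proof that does not need compactness.

\begin{proposition}\label{pro:time}
If $\phi_t$ is a minimal flow on a surface $S$, then the homeomorphism $\phi_t$ is minimal for a residual set of $t>0$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:semi}, there is a point $p$ with dense forward orbit. Given a nonempty open set $V$, put $O_t=\bigcup_{k\in\Z}\phi_{kt}(V)$. Let $T_V$ be the set of $t>0$ such that $\phi_{[0,t]}(p)\subset O_t$. It is open, by compactness.

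There are $\delta>0$ and $s_j\to\infty$ such that $\phi_s(p)\in V$ whenever $\abs{s-s_j}<\delta$. For any open arc of $\R/\Z$, the set of $t>0$ for which some $s_j/t$ falls in that arc is open and dense. So for a residual set of $t$ the sequence $(s_j)$ is dense modulo $t$, and all such $t$ belong to $T_V$. Thus $T_V$ is dense.

Let $t\in T_V$. The set of $x$ with $\phi_{[0,t]}(x)\subset O_t$ is open and nonempty. It is invariant under the flow, since $\phi_t(O_t)=O_t$. By minimality it is all of $S$, so $O_t=S$. Intersecting the sets $T_V$ over a countable basis proves the proposition.
\end{proof}

For the finitely punctured sphere, the next statement is the theorem of Le Calvez and Yoccoz \cite{lcy}. The proof is that of Franks \cite{franks}; we include it to check that the number of ends is irrelevant.

\begin{proposition}\label{pro:franks}
Let $\Sigma$ be the sphere or the projective plane, and let $E\subset\Sigma$ be nonempty, compact and totally disconnected. Then $\Sigma\sm E$ has no minimal homeomorphism.
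\end{proposition}
\begin{proof}
Suppose that $f$ is one. Since $\Sigma$ is the end compactification of $\Sigma\sm E$, the map $f$ extends to a homeomorphism of $\Sigma$. The set $E$ contains all periodic points, and it is the largest invariant subset of any compact neighborhood other than $\Sigma$. So $E$ is an isolated invariant set.

By \cite{fr}, $E$ has a filtration pair $(N,L)$ which is a finite simplicial pair, with $N\neq\Sigma$ a compact two-manifold with boundary. We use the following properties of such a pair. The set $N\sm L$ is a neighborhood of $E$. Define $F\colon N/L\to N/L$ by $F(x)=f(x)$ if both $x$ and $f(x)$ lie in $N\sm L$, and by sending all other points to the base point. Then $F$ is continuous, and it is constant near the base point.

The base point has index $1$ for $F^n$, and all other fixed points of $F^n$ lie in $E$, near which $F^n=f^n$. Let $F_i$ be the map induced by $F$ on $\widetilde H_i(N/L;\Q)$. Applying the Lefschetz formula to $F^n$ and to $f^n$ gives, for even $n>0$,
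\[
\tr F_0^n-\tr F_1^n+\tr F_2^n=\chi(\Sigma)>0 .
\]

A basis of $\widetilde H_0$ is given by the components $C$ of $N$ which do not meet $L$. A nonzero diagonal entry of $F_0^n$ means that $F^n(C)\subset C$ for one of them, so the forward orbit of $C$ stays in $N$. A basis of $\widetilde H_2$ is given by the orientable components $C$ of $N\sm L$ which do not meet $\bd N$. A nonzero diagonal entry of $F_2^n$ implies that $F^n(C)\supset C$ for one of them, so the backward orbit of $C$ stays in $N$. In both cases $C$ has nonempty interior, which contradicts Lemma \ref{lem:semi}.

Hence $\tr F_1^n<0$ for every even $n>0$. This is impossible: for suitable even $n$, the $n$-th powers of all nonzero eigenvalues of $F_1$ have argument close to $0$ modulo $2\pi$.
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:class} and Corollary \ref{coro:homeo}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:main}}
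Let $S$ have infinite genus, and write $S=S'\sm\bigcup_jE_j$ as in Lemma \ref{lem:fill}. Proposition \ref{pro:main} gives an analytic minimal flow on $S'$, and Proposition \ref{pro:delete} then gives one on $S$. \qed

\subsection{Proof of Theorem \ref{th:class}}
The torus has minimal linear flows. The other compact surfaces are excluded by the Poincar\'e--Hopf theorem and Kneser's theorem \cite{kneser}. Planar surfaces are excluded by the Poincar\'e--Bendixson argument. Noncompact orientable surfaces of positive genus have smooth minimal flows by \cite{beniere}. By \cite{eps}, a noncompact nonorientable surface of finite genus $g$ has one if and only if $g\geq4$. All remaining surfaces have infinite genus, and Theorem \ref{th:main} applies to them. \qed

\subsection{Proof of Corollary \ref{coro:homeo}}
The first assertion follows from Theorem \ref{th:main} and Proposition \ref{pro:time}. For the second, suppose that the noncompact surface $S$ is planar or is nonorientable of genus $1$. By \cite{richards}, it is homeomorphic to some $\Sigma\sm E$ as in Proposition \ref{pro:franks}, so it embeds in the projective plane and has no minimal homeomorphism. Any other surface allowed in the statement has too large a genus to embed in the projective plane. It appears in the list of Theorem \ref{th:class}, so it has a minimal diffeomorphism by Proposition \ref{pro:time}. \qed

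\begin{thebibliography}{99}

\bibitem{beniere}
J.-C. B\'eni\`ere, \emph{Feuilletages minimaux sur les surfaces non compactes}, Ph.D. thesis, Universit\'e Claude Bernard Lyon I, 1998.

\bibitem{eps}
J.~G. Esp\'in Buend\'ia, D. Peralta-Salas and G. Soler L\'opez, \emph{Existence of minimal flows on nonorientable surfaces}, Discrete Contin. Dyn. Syst. \textbf{37} (2017), 4191--4211.

\bibitem{franks}
J. Franks, \emph{The Conley index and non-existence of minimal homeomorphisms}, Illinois J. Math. \textbf{43} (1999), 457--464.

\bibitem{fr}
J. Franks and D. Richeson, \emph{Shift equivalence and the Conley index}, Trans. Amer. Math. Soc. \textbf{352} (2000), 3305--3322.

\bibitem{gottschalk}
W.~H. Gottschalk, \emph{Minimal sets: an introduction to topological dynamics}, Bull. Amer. Math. Soc. \textbf{64} (1958), 336--351.

\bibitem{grauert}
H. Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. (2) \textbf{68} (1958), 460--472.

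\bibitem{kneser}
H. Kneser, \emph{Regul\"are Kurvenscharen auf den Ringfl\"achen}, Math. Ann. \textbf{91} (1924), 135--154.

\bibitem{lcy}
P. Le Calvez and J.-C. Yoccoz, \emph{Un th\'eor\`eme d'indice pour les hom\'eomorphismes du plan au voisinage d'un point fixe}, Ann. of Math. (2) \textbf{146} (1997), 241--293.

\bibitem{moise}
E.~E. Moise, \emph{Geometric topology in dimensions 2 and 3}, Graduate Texts in Mathematics, vol. 47, Springer, 1977.

\bibitem{mycielski}
J. Mycielski, \emph{Independent sets in topological algebras}, Fund. Math. \textbf{55} (1964), 139--147.

\bibitem{nogueira}
A. Nogueira, \emph{Almost all interval exchange transformations with flips are nonergodic}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 515--525.

\bibitem{phillips}
A. Phillips, \emph{Submersions of open manifolds}, Topology \textbf{6} (1967), 171--206.

\bibitem{richards}
I. Richards, \emph{On the classification of noncompact surfaces}, Trans. Amer. Math. Soc. \textbf{106} (1963), 259--269.

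\bibitem{whitney}
H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\bibitem{ulam}
\emph{A solution of Ulam's Problem 115 on minimal homeomorphisms of Euclidean spaces}, preprint, arXiv:2612.46580.

\end{thebibliography}

\end{document}
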